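\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Spherical and combinatorial illumination]{The spherical and combinatorial illumination numbers of convex bodies and the semidefinite cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezdek and L\'angi asked whether every $d$-dimensional convex body has spherical, or at least combinatorial, illumination number $d+1$. We show that the answer to both questions is yes for $d=3$ and no for every $d\ge5$. In fact, both numbers can grow faster than any polynomial in $d$. The counterexamples are built from the positive semidefinite matrices of trace one, a body which is determined up to affine maps by its facial structure.
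\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A direction $v$ illuminates a boundary point $x$ of a convex body $K\subset\R^d$ if $x+tv$ is an interior point of $K$ for some $t>0$. The \emph{illumination number} $I(K)$ is the least number of directions which together illuminate the whole boundary. It is classical that $I(K)\ge d+1$, with equality for smooth bodies, and the conjecture of Hadwiger and Boltyanski asserts that $I(K)\le2^d$, with equality only for parallelotopes (see \cite{BK} for a survey). Levi \cite{Le} settled the planar case. Recently, Aiger, Har-Peled, and \v{Z}u\v{z}i\'c \cite{AHZ} proved $I(K)\le8$ for $d=3$, and Gorodzha \cite{Go} proved $I(K)=O(2^dd\log d)$ in general.

A parallelotope needs so many directions because its opposite facets are parallel, a property which is lost under projective maps. Bezdek and L\'angi \cite{BL} introduced two variants of $I(K)$ which are insensitive to such coincidences. For the first, the body lies in the sphere $\Sph^d$, and the light sources lie on a freely chosen great $(d-1)$-sphere disjoint from it. Central projection turns this great sphere into the hyperplane at infinity. Hence their \emph{spherical illumination number} may be written in Euclidean terms as
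\[
I_s(K):=\min\{I(K'):K'\subset\R^d\text{ a convex body projectively equivalent to }K\}.
\]
For the second, two convex bodies are called \emph{combinatorially equivalent} if some homeomorphism between their boundaries induces a bijection between their proper exposed faces. The \emph{combinatorial illumination number} $I_c(K)$ is the minimum of $I(K')$ over all $K'$ combinatorially equivalent to $K$. Thus
\begin{equation}\label{eq:chain}
d+1\le I_c(K)\le I_s(K)\le I(K).
\end{equation}

It is shown in \cite{BL} that $I_s(K)=I_c(K)=d+1$ for all planar bodies and for all bodies with a chain of faces $F_2\subset\dots\subset F_{d-1}$, where $\dim F_i=i$. In particular, this holds for all polytopes. Since it also holds for all smooth bodies, one is led to the problems posed there: prove or disprove that $I_s(K)=d+1$, respectively $I_c(K)=d+1$, for every convex body of dimension $d>2$.

Our main result disproves both statements and decides them in each single dimension except $d=4$, which we have to leave open.

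\begin{thm}\label{th:main}
\begin{enumerate}[a)]
\item Every convex body $K\subset\R^3$ satisfies $I_s(K)=I_c(K)=4$.
\item For every $d\ge5$ there is a convex body $K\subset\R^d$ with $I_s(K)=I_c(K)\ge d+2$.
\item There are convex bodies $K_d\subset\R^d$ with
\[
I_s(K_d)=I_c(K_d)\ge d^{(1-o(1))\sqrt{d/8}}\qquad\text{as }d\to\infty.
\]
\end{enumerate}
\end{thm}

\bigskip

Let us fix the notation needed to describe the examples.

We write $\lin$ and $\pos$ for the linear and the positive hull, $|\cdot|$ for the Euclidean norm, $\B$ for its unit ball, and $\PP^m$ for the real projective $m$-space. A \emph{proper cone} is a closed convex cone $C$ with interior points which contains no line. Its \emph{dual cone} $C^*$ consists of the linear functionals that are nonnegative on $C$. For a nonzero $x\in\bd C$ we put
\[
N(x):=\{f\in C^*:f(x)=0\}.
\]
These sets are the exposed faces of $C^*$ other than $\{0\}$ and $C^*$. A vector $v$ \emph{illuminates} $x$ if $x+tv\in\inter C$ for some $t>0$. By the separation theorem this is equivalent to
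\begin{equation}\label{eq:normal}
f(v)>0\qquad\text{for all }f\in N(x)\setminus\{0\}.
\end{equation}
A set of vectors illuminates $C$ if every nonzero boundary point is illuminated by one of them.

The \emph{bases} of $C$ are the convex bodies $C_\varphi:=\{x\in C:\varphi(x)=1\}$ with $\varphi\in\inter C^*$. Every convex body $K$ is a base of the cone $\pos(K\times\{1\})$, and up to affine maps the bases of this cone are exactly the convex bodies projectively equivalent to $K$. We therefore define $I_s(C):=\min_\varphi I(C_\varphi)$, so that $I_s(C)=I_s(K)$ for each base $K$ of $C$.

Finally, $\Sym_n$ is the space of real symmetric $n\times n$ matrices, $\Sym_n^+$ is the cone of the positive semidefinite ones, and
\[
\Omega_n:=\{X\in\Sym_n^+:\tr X=1\},\qquad\dim\Omega_n=\binom{n+1}{2}-1.
\]
The nonempty faces of $\Omega_n$ are the sets $F_U:=\{X\in\Omega_n:X\R^n\subset U\}$, where $U\neq\{0\}$ is a linear subspace of $\R^n$. They are all exposed, and $F_U$ is a copy of $\Omega_{\dim U}$ (see \cite[Section II.12]{Ba}). In particular, the extreme points are the matrices $\xi\xi^T$ with $\xi\in\Sph^{n-1}$.

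\bigskip

Parts b) and c) of Theorem \ref{th:main} rest on the next two results. The first shows that $\Omega_n$ needs many directions. Note that $\Omega_3$ has dimension five.

\begin{thm}\label{th:psd}
We have $I(\Omega_3)\ge7$, and for all $n\ge3$
\[
(n-1)^{(n-1)/2}\le I(\Omega_n)\le(1+2\sqrt n)^n.
\]
\end{thm}

The second shows that nothing is gained by passing to a combinatorially equivalent body.

\begin{thm}\label{th:rigid}
Let $n\ge3$, $k\ge0$, and let $K$ be a $k$-fold pyramid over $\Omega_n$. Then every convex body combinatorially equivalent to $K$ is an affine image of $K$, and
\[
I_c(K)=I_s(K)=I(K)=I(\Omega_n)+k.
\]
\end{thm}

The rigidity of $\Omega_n$ is a variant of known characterizations of the Veronese variety, such as those of Kuiper and Pohl \cite{KP} and of Schillewaert and Van Maldeghem \cite{SVM}. We give a direct proof in the form needed here.

\section{Limit cones and bodies of dimension three}\label{s:limits}

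Closed convex cones are said to converge if their intersections with $\B$ converge in the Hausdorff metric. We use three standard facts. Every sequence of cones has a convergent subsequence. If $C_k\to C$, then $C_k^*\to C^*$. If in addition $y_k\to y\in\inter C$, then $y_k\in\inter C_k$ for large $k$.

A proper cone $C'$ is a \emph{limit cone} of $C$ if $g_kC\to C'$ for some invertible linear maps $g_k$. This is the case iff $(C')^*$ is a limit cone of $C^*$.

\begin{lem}\label{l:basic}
Let $C$ be a proper cone.
\begin{enumerate}[a)]
\item $I(C_\varphi)$ is the least number of vectors $v_j$ with $\varphi(v_j)\le0$ which illuminate $C$.
\item Let $v_1,\dots,v_m$ illuminate $C$, let $C_k\to C$ be proper cones, and let $v_{kj}\to v_j$ for each $j$. Then $v_{k1},\dots,v_{km}$ illuminate $C_k$ for large $k$.
\item $I_s(C)\le I_s(C')$ for every limit cone $C'$ of $C$.
\item $I_s(C\times\R_+)=I_s(C)+1$.
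\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}[a)]
\item With $\varphi(v_j)=0$ in place of $\varphi(v_j)\le0$ this is the definition. If $\varphi(v)\le0$ and $e\in C_\varphi$, then $v-\varphi(v)e$ lies in the kernel of $\varphi$, and by \eqref{eq:normal} it illuminates every point that $v$ does.

\item Otherwise, along a subsequence, there are unit vectors $x_k\in\bd C_k$ and unit functionals $f_{kj}\in C_k^*$ with $f_{kj}(x_k)=0$ and $f_{kj}(v_{kj})\le0$ for all $j$. Passing to limits, we find a unit vector $x\in C$ and unit functionals $f_j\in C^*$ with $f_j(x)=0$ and $f_j(v_j)\le0$. So $x$ is a boundary point which no $v_j$ illuminates, a contradiction.

\item Let $g_kC\to C'$ and $I_s(C')=I(C'_\varphi)$. For large $k$ we have $\varphi\in\inter(g_kC)^*$, and b) gives $I((g_kC)_\varphi)\le I(C'_\varphi)$.

\item Let $m=I_s(C)=I(C_\varphi)$ and $e\in\inter C$. By b) we can choose $v_1,\dots,v_m$ illuminating $C$ with $\varphi(v_j)<0$. The vectors $(v_j,-\varphi(v_j))$ illuminate all boundary points $(x,s)$ of $C\times\R_+$ with $x\ne0$, and $(e,-\varphi(e))$ illuminates those with $x=0$. All these vectors lie in the kernel of $(x,s)\mapsto\varphi(x)+s$. Hence $I_s(C\times\R_+)\le m+1$.

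Conversely, suppose that vectors $(v_j,s_j)$ illuminate $C\times\R_+$ and satisfy $\psi(v_j)+cs_j=0$, where $\psi\in\inter C^*$ and $c>0$. If $(v_j,s_j)$ illuminates $(x,0)$ with $0\ne x\in\bd C$, then $v_j$ illuminates $x$ and $s_j>0$, so $\psi(v_j)<0$. By a) there are at least $m$ such indices. A vector illuminating $(0,1)$ has $v_j\in\inter C$, so $\psi(v_j)>0$, and it is not among them.\qedhere
\end{enumerate}
\end{proof}

Limit cones are produced by magnifying a cone near one of its faces. This technique, and in essence the following lemma, are due to Benz\'ecri \cite{Be}. We include a short proof.

\begin{lem}\label{l:blowup}
Let $D\subset\R^m$ be a proper cone and $F\neq\{0\},D$ an exposed face of it. Then there are a limit cone $D'$ of $D$ and a linear subspace $W$ meeting $\inter D'$ such that $D'\cap W$ is linearly isomorphic to $F\times\R_+$.
\end{lem}

\begin{proof}
Fix $e\in\inter D$ and put $U:=\lin F+\R e$ and $E:=F+\R_+e$. Define $h_k:U\to U$ by $h_k(y+te):=y+\frac tke$ for $y\in\lin F$, and let $E_k:=h_k^{-1}(D\cap U)$. Since $F$ is exposed, we have $D\cap\lin F=F$, and $y+te\in D$ implies $t\ge0$. Hence $E_1\supset E_2\supset\cdots$ and $\bigcap_kE_k=E$.

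Let $z$ be a relative interior point of $E$. Then $x_k:=h_kz\in\inter D$, and
\[
Q_k:=(D-x_k)\cap(x_k-D)
\]
is a $0$-symmetric convex body containing $x_k$. By John's theorem there is a linear map $g_k$ with $\B\subset g_kQ_k\subset\sqrt m\,\B$. The sets $h_k^{-1}(Q_k\cap U)=(E_k-z)\cap(z-E_k)$ lie between two fixed $0$-symmetric convex bodies of $U$, because $E\subset E_k\subset E_1$. So the maps $a_k:=g_kh_k$ satisfy $c|u|\le|a_ku|\le c'|u|$ on $U$, with $c,c'>0$ independent of $k$. Passing to a subsequence, we may assume that $a_k$ converges to an injective map $a$ and that $g_kD\to D'$.

From $g_kx_k+\B\subset g_kD$ we get $az\in\inter D'$. If $\pm u\in D'$ and $t>0$, then $az\pm tu\in\inter D'$. Thus $g_kx_k\pm tu\in g_kD$ for large $k$, which means $tu\in g_kQ_k\subset\sqrt m\,\B$. As $t$ is arbitrary, $u=0$, and so $D'$ is proper.

Finally, $a_kE\subset g_kD$ gives $E\subset a^{-1}(D')$. If $au\in\inter D'$, then $u\in E_k$ for arbitrarily large $k$, so $u\in E$. Such points $u$ are dense in $a^{-1}(D')$, since $az\in\inter D'$. Hence $a^{-1}(D')=E$, and we take $W:=aU$.
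\end{proof}

\begin{cor}\label{c:facet}
Let $C\subset\R^{d+1}$ be a proper cone such that $C$ or $C^*$ has a $d$-dimensional exposed face. Then $I_s(C)\le I_s(E)+1$ for some proper cone $E\subset\R^d$. In particular, $I_s(C)=4$ if $d=3$.
\end{cor}

\begin{proof}
The dual of $F\times\R_+$ is $F^*\times\R_+$. So in either case Lemma \ref{l:blowup} provides a limit cone of $C$ isomorphic to some $E\times\R_+$, and Lemma \ref{l:basic} c) and d) apply. By \cite{Le}, every planar convex body other than a parallelogram has illumination number three. A parallelogram is projectively equivalent to every convex quadrangle, so $I_s(E)=3$ for all proper cones $E\subset\R^3$.
\end{proof}

It remains to treat bodies which are not smooth but to which Corollary \ref{c:facet} does not apply.

\begin{proof}[Proof of Theorem \ref{th:main} a)]
By \eqref{eq:chain} we must show $I_s(C)\le4$ for every proper cone $C\subset\R^4$. If all cones $N(x)$ are rays, the bases of $C$ are smooth and we are done. In view of Corollary \ref{c:facet} we may thus assume that $C^*$ has a two-dimensional exposed face. We apply Lemma \ref{l:blowup} to this face and, using Lemma \ref{l:basic} c), replace $C$ by the dual of the resulting limit cone. Then there is a hyperplane $W=\{f:f(v)=0\}$ meeting $\inter C^*$ with
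\[
C^*\cap W=\pos\{f_1,f_2,f_3\}
\]
for linearly independent $f_1,f_2,f_3$. By Corollary \ref{c:facet} again, we may assume that all proper exposed faces of the new cones $C$ and $C^*$ have dimension at most two.

The cone $G_j:=\pos\{f_i:i\ne j\}$ lies in $\bd C^*$, so it is contained in $N(x_j)$ for some nonzero $x_j\in\bd C$. Since $\dim N(x_j)\le2$, we have $N(x_j)=G_j$. Thus $f_i(x_j)=0$ for $i\ne j$, while $f_j(x_j)>0$. We claim that for every nonzero $x\in\bd C$
\begin{equation}\label{eq:claim}
N(x)\cap W=\{0\}\qquad\text{or}\qquad N(x)\subset G_j\text{ for some }j.
\end{equation}
Indeed, if the first alternative fails, then some $f_i$ vanishes at $x$, say $f_1(x)=0$. The face of $C$ exposed by $f_1$ has dimension at most two and contains $x$ as well as the independent vectors $x_2,x_3$. So $x=\alpha x_2+\beta x_3$, and applying $f_2$ and $f_3$ shows $\alpha,\beta\ge0$. If $\alpha>0$, then $N(x)\subset N(x_2)=G_2$, and otherwise $N(x)=G_3$. This proves \eqref{eq:claim}. As $N(x)\setminus\{0\}$ is convex, it follows that $f\mapsto f(v)$ is either negative, or positive, or zero on all of this set.

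Choose $w_1,w_2,w_3\in\R^4$ with $f_i(w_j)=1$ for $i\ne j$ and $f_j(w_j)=-2$. The functional $f_1+f_2+f_3$ belongs to $\inter C^*$ and vanishes on the four vectors
\[
-v,\quad v+\varepsilon w_1,\quad v+\varepsilon w_2,\quad v+\varepsilon w_3.
\]
It suffices to show that they illuminate $C$ for some $\varepsilon>0$. If not, there are $\varepsilon_k\downarrow0$ and unit vectors $y_k\in\bd C$, converging to some $y$, such that $y_k$ is not illuminated for $\varepsilon=\varepsilon_k$. Every accumulation point of unit functionals chosen from the cones $N(y_k)$ lies in $N(y)$.

If $N(y)\cap W=\{0\}$, then on the unit functionals of $N(y_k)$, for large $k$, the values $f(v)$ have one sign and are uniformly bounded away from zero. So $-v$ or $v+\varepsilon_kw_1$ illuminates $y_k$. Otherwise $N(y)\subset G_j$ for some $j$, and therefore $f(w_j)>0$ on $N(y_k)\setminus\{0\}$ for large $k$. If $f(v)<0$ on this set, then $-v$ illuminates $y_k$. If not, then $f(v)\ge0$ on all of it, and $v+\varepsilon_kw_j$ illuminates $y_k$. In each case we have a contradiction.
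\end{proof}

\begin{rem}
Combining Theorem \ref{th:main} a) with Corollary \ref{c:facet}, we obtain $I_s(K)=I_c(K)=5$ for every convex body $K\subset\R^4$ which has a facet or a boundary point with a four-dimensional normal cone. A counterexample in dimension four would have to avoid both features, and so would the bases of all limit cones of the cone over it.
\end{rem}

\section{Illumination, semidefinite matrices, and coverings of projective space}\label{s:psd}

We identify the extreme points of $\Omega_n$ with the points of $\PP^{n-1}$, and denote by $\mu$ the rotation invariant probability measure on that space. Each orthonormal basis of $\R^n$ defines a \emph{chart} $y\mapsto[y:1]$, $y\in\R^{n-1}$. In such a chart $\mu$ has the density
\begin{equation}\label{eq:density}
\omega_n^{-1}(1+|y|^2)^{-n/2},
\end{equation}
where $\omega_n$ is the area of a hemisphere of $\Sph^{n-1}$.

The trace condition allows a single direction to illuminate only a small part of $\PP^{n-1}$.

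\begin{lem}\label{l:cap}
Let $A\in\Sym_n$ with $\tr A=0$. In a suitable chart, the extreme points of $\Omega_n$ illuminated by $A$ lie in an ellipsoid
\begin{equation}\label{eq:ellipsoid}
\Big\{y\in\R^{n-1}:\sum_{i=1}^{n-1}\frac{y_i^2}{\lambda_i}<1\Big\},\qquad\lambda_i>0,\quad\sum_{i=1}^{n-1}\lambda_i=1.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $A$ illuminates some $\xi\xi^T$. Then $\xi\xi^T+tA$ is positive definite for some $t>0$, so $A$ is positive definite on $\xi^\perp$ and has $n-1$ positive eigenvalues. After scaling, $A=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1},-1)$ in an orthonormal basis, with $\lambda_i$ as in \eqref{eq:ellipsoid}.

Now let $\xi\xi^T$ be any extreme point illuminated by $A$. The last basis vector does not lie in $\xi^\perp$, so $\xi$ is a multiple of some $(y,1)$. Put $s:=\sum_iy_i^2/\lambda_i$. The vector $\eta:=(y_1/\lambda_1,\dots,y_{n-1}/\lambda_{n-1},-s)$ is orthogonal to $\xi$, and $\eta^TA\eta=s-s^2$. Hence $s=0$ or $s-s^2>0$, and in both cases $s<1$.
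\end{proof}

For large $n$ a comparison of measures will finish the argument. For $n=3$ it is not enough, because six ellipses \eqref{eq:ellipsoid} can have total measure $6(1-\sqrt{2/3})>1$. We therefore replace the ellipses by inscribed polygons, an idea going back to Fejes T\'oth \cite{FT}. To control the number of vertices we use the nerve theorem (see \cite[Section 10]{Bj}). Recall that the \emph{nerve} of a finite family of sets is the simplicial complex formed by the index sets of its subfamilies with nonempty intersection.

\begin{prop}\label{p:nerve}
Consider a finite family of open subsets, or a finite family of subcomplexes, of a finite simplicial complex. If all nonempty intersections of its members are contractible, then its union is homotopy equivalent to its nerve.
\end{prop}

\begin{lem}\label{l:six}
Six ellipses of the form \eqref{eq:ellipsoid}, each taken in its own chart, cannot cover $\PP^2$.
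\end{lem}

\begin{proof}
Suppose that $E_1,\dots,E_6$ do. Each $E_j$ lies in an open disc of angular radius $\pi/4$. Thus any two of its points are joined by a unique shortest arc of $\PP^2$, namely the segment between them in the chart of $E_j$. So convexity of a subset of $E_i\cap E_j$ has the same meaning in both charts, and all nonempty intersections of the $E_j$ are contractible. By Proposition \ref{p:nerve}, their nerve $\mathcal N$ satisfies $H_2(\mathcal N;\Z_2)\cong H_2(\PP^2;\Z_2)\ne0$.

Let $Z$ be a $2$-cycle modulo $2$ which is not a boundary in $\mathcal N$ and has as few triangles as possible. No proper nonempty subset of its triangles is a cycle, since otherwise $Z$ would be the sum of two smaller cycles, at least one of them not a boundary. So after omitting one triangle, the boundaries of the others are linearly independent. They lie in the cycle space of the complete graph on six vertices, which has dimension $10$. Hence $Z$ has at most $11$ triangles.

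For each triangle $\tau$ of $Z$ choose a point $p_\tau\in\bigcap_{j\in\tau}E_j$. Let $m_j$ be the number of triangles of $Z$ containing $j$, and let $P_j\subset E_j$ be the convex hull of the corresponding points $p_\tau$. Then $\sum_jm_j\le33$. The nerve $\mathcal N'$ of the polygons $P_j$ (which may be degenerate or empty) contains $Z$ and is contained in $\mathcal N$, so $Z$ is not a boundary in $\mathcal N'$ either. Triangulate $\PP^2$ so that all $P_j$ are subcomplexes. Proposition \ref{p:nerve} gives $H_2(\bigcup_jP_j;\Z_2)\ne0$. A proper subcomplex of a closed connected surface carries no nonzero $2$-cycle, and thus
\begin{equation}\label{eq:cover}
P_1\cup\dots\cup P_6=\PP^2.
\end{equation}

Let $a_j$ be the Euclidean area of $P_j$ in the chart of $E_j$. A polygon with at most $m\ge3$ vertices in the ellipse \eqref{eq:ellipsoid} has area at most
\[
\sqrt{\lambda_1\lambda_2}\,\frac m2\sin\frac{2\pi}m\le\frac m4\sin\frac{2\pi}m\le\frac{m+7}{10}.
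\]
For the last step, note that the middle term is at most $0.65$, $1$, $1.19$, $1.3$, $1.37$, $1.42$ for $m=3,\dots,8$, and is always below $\pi/2<1.6$. As $a_j=0$ for $m_j\le2$, we obtain $\sum_ja_j\le(33+42)/10=15/2$.

The density \eqref{eq:density} decreases with $|y|$. Hence $\mu(P_j)$ is at most the measure of the centered disc of area $a_j$, which is $g(a_j)$ with $g(a):=1-(1+a/\pi)^{-1/2}$. The function $g$ is increasing and concave, and $1+5/(4\pi)<(6/5)^2$. Therefore
\[
\sum_{j=1}^6\mu(P_j)\le6\,g(5/4)<6\Big(1-\frac56\Big)=1,
\]
contradicting \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:psd}]
Lemmas \ref{l:cap} and \ref{l:six} give $I(\Omega_3)\ge7$.

Let $\kappa$ be the volume of the unit ball of $\R^{n-1}$, and note that $\kappa\le\omega_n$. By the inequality of arithmetic and geometric means, the ellipsoid \eqref{eq:ellipsoid} has volume at most $\kappa(n-1)^{-(n-1)/2}$. By \eqref{eq:density} its measure is at most $(n-1)^{-(n-1)/2}$, which proves the general lower bound.

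For the upper bound, take a maximal set $M\subset\Sph^{n-1}$ of points with mutual distances at least $n^{-1/2}$. Comparing volumes shows that $M$ has at most $(1+2\sqrt n)^n$ elements. Given a singular $X\in\Omega_n$, choose a unit vector $\xi$ in its range and $w\in M$ with $|w-\xi|<n^{-1/2}$. Every unit vector $\eta$ in the kernel of $X$ satisfies $(\eta^Tw)^2=(\eta^T(w-\xi))^2<1/n$. So the traceless matrix $A_w:=\mathrm{Id}-nww^T$ is positive definite on that kernel, and $X+tA_w$ is positive definite for small $t>0$.
\end{proof}

\section{Combinatorial equivalence and rigidity}\label{s:rigid}

The interior points of the dual of $\Sym_n^+$ are the functionals $X\mapsto\tr(PX)$ with $P$ positive definite. The map $X\mapsto P^{1/2}XP^{1/2}$ takes the corresponding base onto $\Omega_n$. Hence
\begin{equation}\label{eq:bases}
\text{every base of $\Sym_n^+$ is an affine image of $\Omega_n$.}
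\end{equation}
In particular, $I_s(\Omega_n)=I(\Omega_n)$, which together with Theorem \ref{th:psd} and Lemma \ref{l:basic} d) already answers the spherical problem. For the combinatorial one we need the local form of the fundamental theorem of projective geometry (see \cite{Sh}).

\begin{prop}\label{p:fund}
Let $m\ge2$, let $O\subset\PP^m$ be open and connected, and let $\Phi:O\to\PP^m$ be a continuous injective map taking collinear points to collinear points. Then $\Phi$ is the restriction of a projective transformation.
\end{prop}

Suppose that all faces of a convex body $K$ are exposed, and that a homeomorphism $h:\bd K\to\bd K'$ maps each proper face of $K$ onto a face of $K'$. By invariance of domain, $h$ preserves the dimension and the relative interior of each such face. Every boundary point of $K$ lies in the relative interior of a face. Consequently, $h$ maps the set of extreme points of $K$ onto that of $K'$.

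\begin{lem}\label{l:veronese}
Let $n\ge3$, let $K'\subset\R^d$ be a convex body with $d=\dim\Omega_n$, and let $h:\bd\Omega_n\to\bd K'$ be a homeomorphism mapping each proper face onto a face. Then $K'$ is an affine image of $\Omega_n$.
\end{lem}

\begin{proof}
Put $V:=\R^{d+1}$ and $p(\xi):=(h(\xi\xi^T),1)\in V$ for $\xi\in\Sph^{n-1}$. For a subspace $U\subset\R^n$ let $V_U$ be the linear hull of the $p(\xi)$ with $\xi\in U$. Then $V_{\R^n}=V$, and for $U\ne\{0\},\R^n$ the space $V_U$ is the linear hull of $h(F_U)\times\{1\}$. Since $h(F_U)$ is a face of the same dimension as $F_U$,
\begin{equation}\label{eq:dim}
\dim V_U=\binom{\dim U+1}{2},\qquad\text{and}\qquad p(\xi)\in V_U\iff\xi\in U.
\end{equation}

Fix a hyperplane $H\subset\R^n$, and let $q:V\to V/V_H$ be the quotient map. By \eqref{eq:dim}, $V/V_H$ has dimension $n$, and $\Phi([\xi]):=[qp(\xi)]$ defines a continuous map from the affine space $O:=\{[\xi]:\xi\notin H\}\subset\PP^{n-1}$ to the projective space of $V/V_H$.

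Let $[\xi],[\eta]\in O$ be distinct, let $U:=\lin\{\xi,\eta\}$, and let $\zeta$ be a unit vector in $U\cap H$. Three distinct extreme points of $K'$ are never collinear, so $p(\xi),p(\eta),p(\zeta)$ form a basis of $V_U$. As $qp(\zeta)=0$, the space $qV_U$ is spanned by $qp(\xi)$ and $qp(\eta)$. Hence $\Phi$ takes collinear points to collinear points, and the preimage of any projective subspace is an affine subspace of $O$. If $\Phi$ identified two points, we could extend them to an affine basis of $O$, and all of $\Phi(O)$ would lie in the span of $n-1$ points. This is impossible, since the vectors $qp(\xi)$ span $V/V_H$. So $\Phi$ is injective.

By Proposition \ref{p:fund} there are a linear isomorphism $L:\R^n\to V/V_H$ and a nowhere vanishing function $\sigma$ on $\Sph^{n-1}\setminus H$ with $qp(\xi)=\sigma(\xi)L\xi$. Let $\mathcal F:=\{f\circ p:f\in V^*\}$. We have shown that the members of $\mathcal F$ vanishing on $H$ are, outside $H$, exactly the functions $\sigma\ell$ with $\ell$ a linear form on $\R^n$.

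We apply this to the hyperplanes $H_i:=\{\xi_i=0\}$ and obtain functions $\sigma_1,\dots,\sigma_n$. For $i\ne1$ the spaces $V_{H_1}$ and $V_{H_i}$ both contain $V_{H_1\cap H_i}$, so
\[
\dim(V_{H_1}+V_{H_i})\le2\binom n2-\binom{n-1}2=\dim V-1.
\]
Thus some nonzero member of $\mathcal F$ vanishes on $H_1\cup H_i$. It equals $\sigma_1\ell$ outside $H_1$ and $\sigma_i\ell'$ outside $H_i$, with nonzero linear forms $\ell,\ell'$. Since $\ell$ vanishes on $H_i\setminus H_1$, it is a multiple of $\xi_i$, and likewise $\ell'$ is a multiple of $\xi_1$. Hence, on the dense set $G\subset\Sph^{n-1}$ where no coordinate vanishes, each $\sigma_i/\xi_i$ is a nonzero constant multiple of $\rho:=\sigma_1/\xi_1$. So all functions $\rho\,\xi_i\xi_j$ on $G$ are restrictions of members of $\mathcal F$. In other words, there is a linear map $T:V\to\Sym_n$ with
\begin{equation}\label{eq:T}
Tp(\xi)=\rho(\xi)\,\xi\xi^T
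\end{equation}
for $\xi\in G$. It is surjective, and therefore bijective.

The formula $\rho(\xi)=\tr Tp(\xi)$ extends $\rho$ continuously to $\Sph^{n-1}$, and \eqref{eq:T} then holds everywhere. As $p(\xi)\ne0$, the function $\rho$ has no zero, so after replacing $T$ by $-T$ if necessary it is positive. The vectors $p(\xi)$ generate the cone $\pos(K'\times\{1\})$, which is thus mapped by $T$ onto $\Sym_n^+$. The assertion follows from \eqref{eq:bases}.
\end{proof}

The remaining statements of the introduction now follow quickly.

\begin{proof}[Proof of Theorem \ref{th:rigid}]
All faces of $K$ are exposed. Let $h:\bd K\to\bd K'$ be a combinatorial equivalence. For $k=0$, Lemma \ref{l:veronese} says that $K'$ is an affine image of $K$. For $k\ge1$, the lemma applies to the restriction of $h$ to the relative boundary of the face $\Omega_n$, and shows that the face $h(\Omega_n)$ is an affine image of $\Omega_n$. The body $K'$ has dimension $\dim\Omega_n+k$ and exactly $k$ extreme points outside this face. So it is a $k$-fold pyramid over $h(\Omega_n)$, and again an affine image of $K$.

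It follows that $I_c(K)=I_s(K)=I(K)$. Since $K$ is a base of $\Sym_n^+\times\R_+^k$, Lemma \ref{l:basic} d) and \eqref{eq:bases} show that the common value is $I(\Omega_n)+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} b) and c)]
For b), let $K$ be a $(d-5)$-fold pyramid over $\Omega_3$. By Theorems \ref{th:psd} and \ref{th:rigid}, $I_s(K)=I_c(K)\ge7+(d-5)=d+2$.

For c), let $n$ be the largest integer with $\dim\Omega_n\le d$, and let $K_d$ be a $(d-\dim\Omega_n)$-fold pyramid over $\Omega_n$. Then $n=\sqrt{2d}+O(1)$, and the same two theorems give
\[
\log I_s(K_d)=\log I_c(K_d)\ge\frac{n-1}2\log(n-1)=(1-o(1))\sqrt{d/8}\,\log d.\qedhere
\]
\end{proof}

\begin{rem}
By \eqref{eq:chain} and \cite{Go}, both $I_s$ and $I_c$ are $O(2^dd\log d)$ in dimension $d$. The upper bound in Theorem \ref{th:psd} shows that the exponent in Theorem \ref{th:main} c) cannot be improved with our examples. We do not know whether either number can grow exponentially in $d$.
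\end{rem}

\end{document}
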